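\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Var{{\rm Var}}
\newcommand\Prob{{\rm Prob}}
\begin{document}

\title{On the viscosity of the mosaic state: deep clusters double the Adam-Gibbs exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity argument of Bouchaud and Biroli links the relaxation time of a supercooled liquid to a mosaic length $\xi^*$, and through it to the configurational entropy $s$. It concerns the typical time, whereas the viscosity is an average. We determine the exponent of this average in a translation invariant, nearest neighbor version of the Random Energy Model. The results are rigorous in every dimension $d\ge2$, for a large but finite number $q$ of states per site, uniformly in the system size. The mosaic length is $(1-s)/s$, and the logarithm of the typical time is at most of order $s^{-(d-1)}\ln q$. The logarithms of the mean relaxation time and of the inverse spectral gap are instead exactly of order $s^{-2(d-1)}\ln q$. The slow regions are thermal clusters of size $\xi^{*2}$, which survive the melting of their surroundings. For $d\ge3$ the mean time exceeds the Montanari-Semerjian bound on the typical time.
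\end{abstract}

\maketitle

\section{Introduction}

The viscosity $\eta$ of a liquid is the time integral of its stress correlation. It is therefore an average over local relaxation times, and need not be close to the time $\tau_\alpha$ at which a typical region decorrelates. In supercooled liquids the local times are broadly distributed, and different averages are seen to separate on cooling \cite{Ediger}. Entropy based theories nevertheless tend to describe both quantities by one formula,
\be\label{AG}
\ln\tau\propto s_c^{-\gamma},
\ee
where the configurational entropy $s_c$ vanishes linearly at the Kauzmann temperature $T_K$. Adam and Gibbs proposed $\gamma=1$, which is the Vogel-Fulcher law \cite{AG}. Kirkpatrick, Thirumalai and Wolynes obtained Eq.~(\ref{AG}) from entropic droplets \cite{KTW}. Bouchaud and Biroli recast their argument in terms of a frozen cavity, and found $\gamma=\psi/(d-\theta)$ for the typical time \cite{BB}. Here $\theta$ and $\psi$ are the surface and barrier exponents, both expected to be at most $d-1$.

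This paper asks which exponent governs the viscosity. We answer in a finite dimensional model where the cavity picture holds with $\theta=d-1$. The typical time obeys the bound $\gamma\le d-1$ that this picture suggests. The mean time has
\be
\gamma=2(d-1),
\ee
which we establish by matching upper and lower bounds for the microscopic dynamics, with no frozen boundary and no assumption on barriers.

\section{The cavity argument and its sequels revisited}

In Ref.~\cite{BB} one freezes an equilibrium configuration outside a cavity of size $\xi$. The original state gains a boundary term $\Upsilon\xi^\theta$, and its competitors gain an entropy $s_c\xi^d$. The two balance at $\xi^*\sim s_c^{-1/(d-\theta)}$, and the assumption that barriers grow as $\xi^\psi$ gives Eq.~(\ref{AG}). The same paper observes that the deepest states fragment only at a larger length $\xi_{\max}\sim\xi^{*2}$. It argues from this that the mean time outgrows the typical one, but gives no law for the mean time.

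Two questions are left open by that observation. Deep regions are rare, so is their lifetime long enough to make up for their small weight? And do they keep this lifetime once their surroundings move? Xia and Wolynes argued that relaxing neighbors cut off the slow side of the barrier distribution \cite{XW}. Barrier fluctuations were later computed with replicas \cite{DSW}, and the role of such facilitation is listed as a main open issue in Ref.~\cite{BB2}.

The static argument has been checked in the Kac limit \cite{FM}, and in a one dimensional Random Energy Model by Franz, Parisi and Ricci-Tersenghi \cite{FPR}. The latter is the closest earlier calculation. With infinitely many states per site, its cavity length diverges as $(T-T_K)^{-1}$ for an equilibrium reference, and as $(T-T_K)^{-2}$ for the ground state. In higher dimensions, lattice versions of this model have been treated by approximate renormalization and effective theories \cite{AB,BCTT}.

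The main rigorous result on the dynamics is the inequality $\tau\le\exp(C\xi^d)$ of Montanari and Semerjian, where $\xi$ is the point-to-set length \cite{MS}. Their $\tau$ is the time for a correlation to fall below a fixed threshold, so it does not control the time integral. We know of no earlier derivation of the exponent of this integral in a finite dimensional model with an entropy crisis.

\section{What sets the viscosity? A view from a lattice Random Energy Model}

\subsection{The model and the result}

Each site $v$ of the torus $(\mathbb Z/L\mathbb Z)^d$, $d\ge2$, carries a state $x_v\in\{1,\dots,q\}$. Let $M=\ln q$. Draw once a table of independent Gaussians $u_i(b,b')$ with mean zero and variance $1/M$, indexed by a direction $i\le d$ and two states. A bond $e$ from $v$ to its neighbor $w$ in direction $i$ has $u_e=u_i(x_v,x_w)$, and
\be
H(x)=-M\sum_e u_e,\qquad \mu(x)\propto e^{-\beta H(x)}=q^{\beta\sum_e u_e}.
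\ee
This is a lattice form of Derrida's model \cite{Derrida,FPR}, except that the \emph{same} table is used everywhere, as for random shifts of finite type \cite{MP}. The Hamiltonian is translation invariant and has no disorder in space.

An entry is close to $a$ with probability about $q^{-a^2/2}$, so the Boltzmann weight selects $u_e\simeq\beta$. The entropy per site of such configurations is $s_c=Ms$, with
\be
s=1-d\beta^2/2 .
\ee
It vanishes linearly at $T_K=\sqrt{d/2}$.

Each site is redrawn at rate one from its conditional Boltzmann law (heat-bath dynamics). The equilibrium correlation function is
\be
\phi(t)=\Prob[x_v(t)=x_v(0)]-\sum_b\mu(x_v=b)^2 .
\ee
By reversibility it is a positive combination of decaying exponentials. We define $\tau_\alpha$ as the first time at which $\phi\le1/2$, and $\langle\tau\rangle=\int_0^\infty\phi(t)\,dt$. The inverse spectral gap is $\tau_{\rm gap}\ge\langle\tau\rangle$. As in Ref.~\cite{BB}, $\langle\tau\rangle$ stands for the viscosity. Indeed, if each state of each site is given an independent stress $\pm1$, the Green-Kubo integral per site, averaged over these signs, is $\beta\langle\tau\rangle$.

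\medskip\noindent{\bf Theorem.} {\it There are positive constants $s_1,c,C$, depending only on $d$, with the following property. Fix $0<s\le s_1$ and an integer $m$. There is an $L_0$ such that, with probability tending to one as $q\to\infty$, the table satisfies (a)--(d) for all $L\ge L_0$ at once.

(a) Draw $x$ from $\mu$, and obtain $x'$ by re-equilibrating a cube $B$ of side $m$ with the exterior frozen. For $v\in B$, $\Prob(x'_v=x_v)$ is $1-o(1)$ if $m<\xi^*$ and $o(1)$ if $m>\xi^*$, where $\xi^*=(1-s)/s$.

(b) $\tau_\alpha\le q^{Cs^{-(d-1)}}$.

(c) The mean time and the gap obey
\be\label{main}
q^{\,c\,s^{-2(d-1)}}\le\langle\tau\rangle\le\tau_{\rm gap}\le q^{\,C\,s^{-2(d-1)}}.
\ee

(d) For $Cs^{-(d-1)}\le z\le cs^{-2(d-1)}$ one has $\phi(q^z)\ge q^{-Cs^2z^{d/(d-1)}}$.}

\medskip
Eq.~(\ref{main}) is the central result, and its mechanism is simple. A cube of side $r\gg\xi^*$ that is as deep as the ideal glass appears in the liquid with probability $q^{-O(s^2r^d)}$. A cube has fewer inner bonds per site than the bulk, so it can even be deeper, by $O(1/r)$ per bond. This is just enough to pay for its surface, and it can then no longer be eroded cheaply from the corners. Its lifetime is $q^{cr^{d-1}}$, and the product of weight and lifetime peaks at $r\sim s^{-2}$. The rest of this section proves this, and proves that nothing is slower.

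Throughout, $o(1)$ refers to $q\to\infty$, uniformly in $L$ and in boundary conditions. ``Bounded'' means bounded independently of $q$ and $L$. All cavities have bounded size, and $L_0$ is large enough that none winds around the torus. We take $s_1\le1/2$, and note that $\beta\le1$.

\subsection{Counting states in a cavity}

An entry exceeds $2$ in modulus with probability $o(q^{-2})$, so we may assume that none does. Cut $[-2,2]$ into equal windows of width about $M^{-2}$. The \emph{profile} $a=(a_e)$ of a configuration lists the centers of the windows in which its $u_e$ fall. Within a window, $q^{\beta u}$ is constant up to a factor $1+o(1)$. The window around $a_e$ has probability $p_e=q^{-a_e^2/2+o(1)}$. A bounded set of bonds has only $M^{O(1)}=q^{o(1)}$ profiles.

Write $e\sim U$ if $e$ has an end in $U$, and $e\subset U$ if it has both. The naive number of ways to fill $U$ with profile $a$ is
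\be
n(U)=q^{|U|}\prod_{e\sim U}p_e=q^{k_a(U)+o(1)},\qquad k_a(U)=|U|-\tfrac12\sum_{e\sim U}a_e^2 .
\ee

We need graphs slightly more general than the lattice. A \emph{network} is a finite graph whose bonds are oriented and carry a direction $i$. A configuration is \emph{allowed} if two bonds with the same direction and the same tail (or the same head) never have equal states at their other ends. On the lattice every configuration is allowed. Fix a set $W$ of free vertices, the states $y$ of the other vertices, and a profile on the bonds $e\sim W$. Let $X$ be the number of allowed configurations of $W$ with this profile.

\medskip\noindent{\bf Lemma 1.} {\it Fix a finite list of networks and $\kappa>0$. With probability tending to one, the following hold for all $W$, $y$ and $a$.

(i) $X\le q^{o(1)}\max_{U\subset W}n(U)$.

(ii) If the network is a piece of the lattice, and $n(U)\le q^{-\kappa}n(W)$ for all $U\subsetneq W$, then $X=(1+o(1))\,n(W)$.

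(iii) The profile of any allowed configuration obeys $\frac12\sum_{e\subset F}a_e^2\le|F|+o(1)$ for every vertex set $F$.}

\medskip
This is the only place where the randomness of the table is used. The method is that of extension counts in random graphs \cite{Spencer,JOR}, with extra care because different bonds may use the same entry.

\medskip\noindent{\it Proof.} Let ${\cal S}$ be a set of ``old'' states containing those of $y$. The \emph{shape} of a configuration of $W$ says which vertices carry which old state, and partitions the remaining vertices into groups with equal new states. The shape determines which bonds share an entry. We discard shapes that are not allowed or that put one entry in two windows.

For a collection ${\cal U}$ of groups, let $\nu({\cal U})=q^{|{\cal U}|}\prod_\omega p_\omega$. The product runs over the distinct entries $\omega$ in use that involve a group of ${\cal U}$. Let $U$ be the union of these groups, and ${\cal U}_j$ the groups of ${\cal U}$ with fewer than $j$ vertices. In an allowed configuration, an entry is used by at most as many bonds as there are vertices in any group that it involves. Comparing the powers of $q$ and of each $p_\omega$ gives
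\be\label{cake}
n(U)\ge\prod_{j\ge1}\frac{\nu({\cal U})}{\nu({\cal U}_j)} .
\ee
Choose ${\cal U}$ to maximize $\nu$, so that every factor is at least one. We have $\nu({\cal U}_1)=1$ and $\nu({\cal U}_2)=n(U')$, where $U'$ consists of the vertices of $U$ that are alone in their group. Hence $\nu({\cal U})^2\le n(U)\,n(U')$. Unless all vertices of $W$ carry distinct new states, $U'\ne W$.

Let $n^*$ and $n^-$ be the maxima of $n(U)$ over $U\subset W$ and over $U\subsetneq W$. Given the entries between old states, the expected number of configurations of a given shape is at most $\nu$ of all its groups. This is $n(W)$ for the shape with distinct new states, and at most $\sqrt{n^*n^-}$ for any other shape.

Now expand $X^h$, with $h=\lfloor M^3\rfloor$, as a sum over $h$ configurations. Sum over them one at a time, counting as old the states used by the preceding ones. There are $M^{O(1)}$ shapes at each step, so
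\be
\mathbb E X^h\le A^h,\qquad A=n(W)+M^{O(1)}\sqrt{n^*n^-}.
\ee
By Markov's inequality, $X>(1+1/M)A$ has probability at most $e^{-M^2/2}$. This beats the $e^{O(M)}$ choices of $y$ and $a$, and proves (i) and the upper half of (ii).

For the lower half we use Janson's inequality \cite{Janson}. Suppose that the elements of a finite set are kept independently, and that $Y$ counts the members of a family of subsets that are kept entirely. Let $\bar\Delta$ be the expected number of ordered, intersecting pairs of kept members, equal pairs included. Then $\Prob[Y\le(1-\delta)\mathbb EY]\le\exp[-\delta^2(\mathbb EY)^2/2\bar\Delta]$.

Split the states absent from $y$ into $\lfloor M\rfloor$ nearly equal colors, and prescribe distinct colors for the vertices of $W$. Different bonds then use disjoint sets of entries, and we keep an entry if it lies in the window of its bond. Let $Y$ count the configurations with these colors and profile $a$. Two configurations that share an entry differ on a proper subset of $W$, so $\bar\Delta\le2^{|W|}n^-\,\mathbb EY$. With $\delta=1/M$ the failure probability is at most $\exp(-q^{\kappa/2})$. Summing over the $M^{O(1)}$ prescriptions of colors recovers a fraction $1-o(1)$ of $n(W)$, which proves (ii).

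For (iii), take the network induced on $F$, with all vertices free, ${\cal S}$ empty and ${\cal U}$ the set of all groups. The $j$-th factor in Eq.~(\ref{cake}) bounds the expected number of ways to give states to the groups of size at least $j$, with the entries between them in their windows. There are $M^{O(1)}$ shapes and profiles. So, with probability tending to one, no configuration has a factor below a suitable fixed power of $1/M$. At most $|F|$ factors differ from one, hence $n(F)\ge q^{-o(1)}$ in this network, which is (iii). $\Box$

\medskip
From now on the table is fixed and satisfies Lemma 1 for the finitely many networks and values of $\kappa$ used below.

For $F\subset W$, let ${\cal B}_W(F)$ be the set of bonds that touch $F$ but not $W\setminus F$. Define
\be\label{Gamma}
\Gamma_a(W)=\max_{F\subset W}\big[k_a(W\setminus F)-k_a(W)\big]=\max_{F\subset W}\Big[\tfrac12\!\sum_{e\in{\cal B}_W(F)}\!a_e^2-|F|\Big],\qquad I_a(W)=\tfrac12\sum_{e\sim W}(a_e-\beta)^2 .
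\ee
The first is the largest gain that a boundary can offer by pinning a part $F$ of the cavity. The second is the cost of an atypical profile. Let $Z_W(\cdot|y)$ be the sum of $q^{\beta\sum_{e\sim W}u_e}$ over a class of configurations of $W$, and let $\bar Z_W=q^{|W|}\prod_{e\sim W}q^{\beta^2/2}$. Lemma 1(i) gives, for every $y$,
\be\label{upper}
Z_W(a|y)\le\bar Z_W\,q^{\Gamma_a(W)-I_a(W)+o(1)} .
\ee

A \emph{run} of a set is a maximal string of its sites along an axis. A run of $F$ of length $j$ contributes at most $j$ bonds to ${\cal B}_W(F)$, unless it is a whole run of $W$, in which case it contributes $j+1$. So if all runs of $W$ have length at least $m$,
\be\label{runs}
|{\cal B}_W(F)|\le d\,(1+1/m)\,|F| .
\ee

Set $\ell=\lceil4/s\rceil$, $\epsilon=s/(4d)$ and $\rho=(1-s/2)/d$. Call $W$ \emph{thick} if all its runs have length at least $\ell$. For thick $W$, Eq.~(\ref{runs}) gives
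\be\label{thick}
\rho\,|{\cal B}_W(F)|\le(1-s/4)\,|F| .
\ee
Call a bond \emph{normal} if $|a_e-\beta|\le\epsilon$, which implies $a_e^2/2\le\rho$, and \emph{anomalous} otherwise. Call $W$ \emph{clean} if all bonds $e\sim W$ are normal. By Eq.~(\ref{thick}), Lemma 1(ii) applies to every clean profile of a thick set. The Gaussian law tilted by $q^{\beta u}$ concentrates at $\beta$, so summing over these profiles yields
\be\label{clean}
Z_W({\rm clean}|y)=(1+o(1))\,\bar Z_W\qquad\text{for thick $W$ and every $y$.}
\ee

\subsection{How much can a boundary pin?}

Let $g_e=\max(a_e^2/2-\rho,0)$, which vanishes on normal bonds. From $\beta|a_e-\beta|\le s/(2d)+(a_e-\beta)^2/s$ we get
\be\label{g}
g_e\le\frac3s\cdot\frac12(a_e-\beta)^2 .
\ee
Consider concentric cubes $B_r$ of side $2r+1$ and the profile of an allowed configuration. Write $\Gamma_r=\Gamma_a(B_r)$ and $G_r=\sum_{e\sim B_r}g_e$.

\medskip\noindent{\bf Lemma 2.} {\it If $2r_0+1\ge\ell$ and $r>r_0$, then
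\be\label{peel}
\frac{s}{8d}\sum_{j=r_0+1}^{r}\Gamma_j\le\Gamma_{r_0}+G_r-G_{r_0}+o(1).
\ee
This remains true if extra vertices are attached to sites of $B_{r_0}$ and counted as part of every $B_j$.}

\medskip\noindent{\it Proof.} Let $F$ attain the maximum in $\Gamma_j$, and let $A=F\setminus B_{j-1}$ be its part in the outer shell. The bonds of ${\cal B}_{B_j}(F)$ that touch $B_{j-1}$ belong to ${\cal B}_{B_{j-1}}(F\cap B_{j-1})$. We count the other bonds line by line. On a line that meets $B_{j-1}$ there is one for each site of $A$. On a line within the shell, the argument for Eq.~(\ref{runs}) gives at most $1+1/\ell$ for each site of $A$. Since $d\rho(1+1/\ell)\le1-s/4$,
\be
\Gamma_j\le\Gamma_{j-1}+G_j-G_{j-1}-\tfrac s4|A| .
\ee
By Lemma 1(iii), the bonds inside $F$ contribute at most $|F|+o(1)$ to the sum in Eq.~(\ref{Gamma}). At most $d|A|$ bonds lead from $F$ out of $B_j$, each with $a_e^2/2\le2$. Hence $\Gamma_j\le2d|A|+o(1)$. Eliminate $|A|$ and sum over $j$. $\Box$

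\medskip
This lets us estimate very small equilibrium probabilities at any system size. Take a cube $Q$ and a profile $a$ on the bonds inside it. Let ${\cal A}$ be the set of configurations of $Q$ with that profile, which we call patterns. For $\sigma\in{\cal A}$ and $F\subset Q$, let $E_{\sigma,F}$ be the event that $x$ agrees with $\sigma$ on $F$ and at no other site of $Q$. Put
\be
\Sigma=|Q|-\tfrac12\sum_{e\subset Q}a_e^2,\qquad w(F)=\sum_{e\subset F}\big(\beta a_e-\tfrac12\beta^2\big)-|F| .
\ee

\medskip\noindent{\bf Lemma 3.} {\it Fix $Q$ and $0<\kappa\le1$. For $q$ and $L$ large enough, and all $a$ and $F$,
\be\label{pair}
\sum_{\sigma\in{\cal A}}\mu(E_{\sigma,F})\le q^{\Sigma+w(F)+\kappa}.
\ee}

\noindent{\it Proof.} Attach to the lattice, along $F$, a second copy of $Q\setminus F$ and of the bonds of $Q$ that are not inside $F$. A pair $(\sigma,x)$ with $x\in E_{\sigma,F}$ is a configuration of this network. It is allowed, because the two copies of a site carry different states.

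Choose a thick cube $B_{r_0}\supset Q$, and count the copied vertices as part of every $B_r$ when computing $\Gamma_r$. Let $I'_r$ be the sum of $\frac12(a_e-\beta)^2$ over the lattice bonds that touch $B_r$ and are not inside $F$, with $a_e$ read from $x$. Fix the exterior $y$ of $B_r$ and the profile of the pair. By Lemma 1(i), the total Boltzmann weight of $x$ over all such pairs is at most
\be
\bar Z_{B_r}\,q^{\Sigma+w(F)+\Gamma_r-I'_r+o(1)},
\ee
where $\bar Z_{B_r}$ refers to the lattice cube. By Eq.~(\ref{clean}), the full partition function of that cube is at least $(1-o(1))\bar Z_{B_r}$. It therefore suffices to show that every pair has $\Gamma_r\le I'_r+\kappa/2$ for some $r$ in a bounded range. We can then sum over $r$ and over the $M^{O(1)}$ profiles.

Suppose that this fails for $r_0<r\le r_1$, and let $S_r=\sum_{j=r_0+1}^r(I'_j+\kappa/2)$. Eqs.~(\ref{peel}) and (\ref{g}) give
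\be
S_r\le C_0+\frac{24d}{s^2}I'_r\le C_0+\frac{24d}{s^2}(S_r-S_{r-1}),
\ee
where $C_0$ depends only on $r_0$, $s$ and $d$. Since $S_r\ge\kappa(r-r_0)/2$, it exceeds $2C_0$ after a bounded number of steps, and must then grow geometrically. But $S_r=O(r^{d+1})$, so $r_1$ is bounded. $\Box$

\medskip
For $F=Q$ the exponent $\Sigma+w(Q)$ equals $-\frac12\sum_{e\subset Q}(a_e-\beta)^2$. Thus, for any fixed $\epsilon'>0$ and any bond,
\be\label{conc}
\mu(|a_e-\beta|>\epsilon')=o(1).
\ee

\subsection{Typical cavities and the typical time}

Let $B$ be a cube of side $m$, and let $\delta=1-(1-s)(1+1/m)$, which has the sign of $m-\xi^*$. For the uniform profile $a=\beta$,
\be
k_\beta(B)=\delta m^d=s\,m^d-(1-s)\,m^{d-1}.
\ee
This is the balance of Ref.~\cite{BB}, with $\theta=d-1$. Both $x$ and $x'$ in part (a) have law $\mu$. By Eq.~(\ref{conc}) we may assume that their profiles near $B$ are within a small $\epsilon'$ of $\beta$.

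Suppose that $\delta>0$. Eq.~(\ref{runs}) gives $k_\beta(B\setminus F)\le k_\beta(B)-\delta|F|$. By Lemma 1(ii), the cavity partition function is at least $\bar Z_Bq^{-o(1)}$. By Lemma 1(i) for $B\setminus\{v\}$, the configurations with $x'_v$ prescribed weigh at most $\bar Z_Bq^{-\delta+O(\epsilon')+o(1)}$. So $\Prob(x'_v=x_v)=o(1)$. In particular
\be\label{spread}
\sum_b\mu(x_v=b)^2=o(1),
\ee
since by Jensen's inequality this sum is at most $\Prob(x'_v=x_v)$.

Suppose that $\delta<0$. A nonempty $U\subset B$ touches at least $d(1+1/m)|U|$ bonds, so $k_\beta(U)\le\delta|U|<0$. Let $Q$ be $B$ enlarged by one layer. If $x'$ differs from $x$ exactly on $U$, then $x'\in E_{\sigma,Q\setminus U}$ with $\sigma=x_Q$. By Lemma 3 this has probability at most $q^{k_\beta(U)+O(\epsilon')+\kappa+o(1)}$, which is $o(1)$ for small $\epsilon'$ and $\kappa$. This proves (a).

For the dynamics, let $P_B$ be the conditional expectation given the exterior of $B$. Norms and scalar products are those of $L^2(\mu)$. The Dirichlet form is ${\cal E}(f)=\sum_v\|f-P_vf\|^2$. For a box $B$ with sides at most $r$, the standard canonical path bound \cite{Martinelli} reads
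\be\label{paths}
\|f-P_Bf\|^2\le q^{Cr^{d-1}}\sum_{v\in B}\|f-P_vf\|^2 .
\ee
We recall the argument in order to check the dependence on $q$. Change $x$ into $x'$ site by site, in lexicographic order. Let $z$ be an intermediate configuration, and $\bar z$ its complement, which takes from $x'$ what $z$ takes from $x$ and conversely. At most $dr^{d-1}$ bonds join changed to unchanged sites of $B$, so $\mu(x)\mu(x')\le q^{8dr^{d-1}}\mu(z)\mu(\bar z)$. At each step $(z,\bar z)$ determines $(x,x')$, and every heat-bath probability is at least $q^{-1-8d}$. Cauchy-Schwarz along the path gives Eq.~(\ref{paths}).

Part (b) now follows in the manner of Ref.~\cite{MS}. Take $B\ni v$ of side $m=\lfloor\xi^*\rfloor+1$. Let $f$ be the vector with components ${\bf 1}(x_v=b)-\mu(x_v=b)$, and let $f_t$ be its evolution under the dynamics. Then $\|f\|\le1$ and ${\cal E}(f_t)\le1/t$, while $\|P_Bf\|^2\le\Prob(x'_v=x_v)=o(1)$. Hence
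\be
\phi(t)=\langle f,f_t\rangle\le\|P_Bf\|+\|f_t-P_Bf_t\|\le o(1)+\big(q^{Cm^{d-1}}/t\big)^{1/2}.
\ee

\subsection{Deep clusters: the lower bound on the viscosity}

Let $c_1=(2^{1/d}-1)/4$, and let $Q$ be a cube whose side $r$ is even, with
\be\label{range}
2/s\le r\le c_1/(8s^2).
\ee
We take $s_1$ small enough that this range contains even integers and that $c_1r^{d-1}\ge8$ in it. The cube has $N_Q=d(1-1/r)r^d$ inner bonds. Give them all the value $u$ for which $\Sigma=1$, that is,
\be
\tfrac12\,d\,u^2\,(1-1/r)=1-r^{-d}.
\ee
(Rounding $u$ to a window center changes exponents by $o(1)$.) Then $1\le du^2/2\le1+s$, so that $0<u-\beta\le2s/(d\beta)$ and
\be\label{cost}
I_Q\equiv\tfrac12N_Q(u-\beta)^2\le2s^2r^d\le\tfrac14c_1r^{d-1}.
\ee
Let ${\cal G}$ be the event that $x_Q$ has this profile.

\emph{Weight of the clusters.} Surround $Q$ by a margin of width $\ell$ to form a cube $B$, and give the value $\beta$ to all other bonds touching $B$. For $F\subset B$, at most $d(1-1/r)|F\cap Q|$ bonds of ${\cal B}_B(F)$ lie inside $Q$. The rest belong to ${\cal B}_{B\setminus Q}(F\setminus Q)$, and $B\setminus Q$ is thick. Therefore
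\be
\tfrac12\sum_{e\in{\cal B}_B(F)}a_e^2\le(1-r^{-d})\,|F\cap Q|+(1-s/4)\,|F\setminus Q| .
\ee
Lemma 1(ii) applies, and gives $Z_B({\cal G}|y)\ge\bar Z_Bq^{-I_Q-o(1)}$ for every $y$. With Eqs.~(\ref{clean}) and (\ref{conc}),
\be\label{weight}
\mu({\cal G})\ge q^{-I_Q-o(1)}\,\mu(B\text{ clean})\ge q^{-I_Q-o(1)} .
\ee

\emph{Lifetime of the clusters.} Let $F\subset Q$ have $r^d/2$ sites. The number of bonds inside $F$ is $d|F|$ minus the number of its runs. The Loomis-Whitney inequality \cite{LW} states that the sizes of the $d$ axis projections of $F$ have product at least $|F|^{d-1}$. So $F$ has at least $d|F|^{(d-1)/d}$ runs, and at most $N_Q/2-2dc_1r^{d-1}$ inner bonds. Since $d(\beta u-\beta^2/2)\ge1-s\ge1/2$ and $w(Q)=-1-I_Q$,
\be
\Sigma+w(F)\le1+\tfrac12w(Q)-c_1r^{d-1}=\tfrac12-\tfrac12I_Q-c_1r^{d-1}.
\ee
Start from equilibrium, with $x_Q(0)=\sigma\in{\cal A}$. The agreement with $\sigma$ changes by at most one site per update. To fall to one half or below, it must pass through some $E_{\sigma,F}$ with $|F|=r^d/2$. By stationarity, the expected number of updates in $Q$ before time $t$ that end in $E_{\sigma,F}$ is $r^d\,t\,\mu(E_{\sigma,F})$. Sum over $\sigma$ and $F$, use Lemma 3 with $\kappa=1/4$, and divide by $\mu({\cal G})$. This gives
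\be
\Prob[\text{agreement falls to one half by time }t\mid{\cal G}]\le t\,q^{3/4+I_Q/2-c_1r^{d-1}+o(1)} .
\ee
By Eq.~(\ref{cost}), the right-hand side is $o(1)$ at $t_r=q^{3c_1r^{d-1}/4}$. The sites outside $Q$ move freely in this estimate, so every form of facilitation is included.

\emph{Contribution to $\phi$.} By reversibility, $\phi(2t)$ is the equilibrium average over $x$ of
\[
\sum_b\big(\Prob[x_v(t)=b\mid x(0)=x]-\mu(x_v=b)\big)^2 .
\]
Keep only $b=x_v$ and $x\in{\cal G}$, and average over $v\in Q$. Jensen's inequality and Eq.~(\ref{spread}) give
\be
\phi(t_r)\ge\phi(2t_r)\ge\mu({\cal G})\big(\tfrac12-o(1)\big)^2\ge q^{-2s^2r^d-o(1)} .
\ee
Taking the smallest even $r$ with $t_r\ge q^z$ proves (d). Moreover
\be
\langle\tau\rangle\ge t_r\,\phi(t_r)\ge q^{c_1r^{d-1}/2-o(1)} .
\ee
The largest even $r$ in the range (\ref{range}) gives the lower bound in Eq.~(\ref{main}).

\subsection{Fragmentation of all states: the upper bound}

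We first show that every anomaly can be melted in a nearby cavity of size $s^{-2}$. Let $I^*(B)$ be the part of $I_a(B)$ due to anomalous bonds. Call a cube $B$ \emph{unstable} in a configuration if $I^*(B)>0$ and $\Gamma_a(B)\le I^*(B)/2$. Since then $I^*(B)\ge\epsilon^2/2$, Eqs.~(\ref{upper}) and (\ref{clean}) give, for thick $B$ and every $y$,
\be\label{ratio}
\frac{\mu(B\text{ unstable}|y)}{\mu(B\text{ clean}|y)}\le q^{-\epsilon^2/4+o(1)} .
\ee
Set $R=\lceil200\,d\,2^d/s^2\rceil$.

\medskip\noindent{\bf Lemma 4.} {\it There is a bounded $D$ such that, in any configuration, any anomalous bond has an unstable cube of side between $2R+1$ and $4R+1$ lying within distance $D$ of it.}

\medskip\noindent{\it Proof.} Let $v_0$ be an end of the bond. Choose a center $v$ that maximizes $2^{-|v-v_0|_\infty/R}I^*(B_R(v))$. The maximum is at least $\epsilon^2/2$, and $I^*(B_R(v))=O(R^d)$, so $|v-v_0|_\infty$ is bounded. The cube $B_{2R}(v)$ is covered by $2^d$ cubes $B_R(v')$ with $|v'-v|_\infty=R$. Maximality then gives $I^*(B_{2R}(v))\le2^{d+1}I^*(B_R(v))$.

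Apply Lemma 2 around $v$, with $r_0=R$ and $r=2R$. We have $\Gamma_R\le G_R$ by Eq.~(\ref{thick}), and $G_{2R}\le3I^*(B_{2R})/s$ by Eq.~(\ref{g}). So some $j$ with $R<j\le2R$ has
\be
\Gamma_j\le\frac{48\,d\,2^d}{s^2R}\,I^*(B_R)+o(1)\le\tfrac12I^*(B_j).\qquad\Box
\ee

\medskip
To get a gap that is uniform in $L$, we build an auxiliary dynamics that forgets its initial condition, and compare it with the true one. It uses two local moves, both reversible for $\mu$.

The move $K_B$ is defined for the cubes of Lemma 4. If $B$ is unstable, it is redrawn from $\mu(\cdot|y,B\text{ clean})$, and we say that it is cleaned. If $B$ is clean, then with the probability given by the left-hand side of Eq.~(\ref{ratio}) it is redrawn from $\mu(\cdot|y,B\text{ unstable})$. We call this a reverse move. In all other cases nothing happens.

The move $\Pi_B$ is defined for thick boxes. It redraws a clean box from $\mu(\cdot|y,B\text{ clean})$, and otherwise does nothing. It is an orthogonal projection.

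\emph{Step 1: cleaning.} Sort the cubes of Lemma 4 into a bounded number of layers, such that the cubes of a layer neither overlap nor are adjacent. The moves within a layer commute. A sweep applies all the layers in turn.

Fix a bond $e$, and let $\Lambda$ be the set of bonds within distance $D+5R$ of it. During $|\Lambda|$ sweeps, with probability $1-o(1)$, no reverse move affects $\Lambda$. Then no bond of $\Lambda$ becomes anomalous. Suppose that $e$ is anomalous at the start of a sweep, and take the unstable cube given by Lemma 4. Either this cube is cleaned in its turn, or an overlapping or adjacent cube is cleaned before. In both cases $\Lambda$ loses an anomalous bond.

Let ${\cal P}_1$ consist of $|\Lambda|$ sweeps. We have shown that, from any initial configuration, it leaves any given bounded region clean with probability $1-o(1)$. Its adjoint ${\cal P}_1^*$ applies the same layers in reverse order. Run either of them with the same random numbers on two configurations that differ at one site. The difference then stays inside a cube of bounded side $n_1$, and we may take $n_1\ge\ell$.

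\emph{Step 2: forgetting.} Cut the torus into boxes with sides between $n$ and $2n$, separated by walls one site thick. Here $n\ge n_1+2$ is a bounded number chosen below. Let ${\cal P}_2$ translate this grid uniformly at random and apply $\Pi_B$ to every box. It is self-adjoint.

Take two configurations that differ at one site, and apply ${\cal P}_1$ as above. They now differ only in a cube $\Delta$ of side $n_1$. With probability $1-o(1)$, both are clean on all boxes near $\Delta$. If $\Delta$ meets no wall, it lies in one box, and ${\cal P}_2$ makes the two copies identical.

The other case has probability at most $dn_1/n$. At most $2^d$ boxes then overlap or are adjacent to $\Delta$. In each such box $B$, choose a cube $B'\subset B$ of side $n_1+2$ that contains all sites of $B$ in or next to $\Delta$. The new law of the states in $B\setminus B'$ is proportional to $Z_{B'}({\rm clean}|\cdot)$ times a factor common to both copies. By Eq.~(\ref{clean}), the copies can be coupled to agree on $B\setminus B'$ with probability $1-o(1)$. At most $(2^d+1)(n_1+2)^d$ differences remain.

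Finally apply ${\cal P}_1^*$, which multiplies the number of differences by at most $n_1^d$. The exceptional events leave only a bounded number of differences. So the expected final number is at most
\be
\frac{dn_1}{n}\,(2^d+1)(n_1+2)^d\,n_1^d+o(1),
\ee
and we choose $n$ to make this less than $1/2$.

This is a path coupling \cite{LP}. It shows that the self-adjoint operator ${\cal P}={\cal P}_1{\cal P}_2{\cal P}_1^*$ at least halves the Lipschitz constant of any function, for the Hamming distance. Every non-constant eigenfunction thus has an eigenvalue of modulus at most $1/2$, and
\be\label{aux}
\Var f\le4\,\|f-{\cal P}f\|^2 .
\ee

\emph{Step 3: comparison.} The operator ${\cal P}$ is a product of a bounded number of contractions $A$, so $\|f-{\cal P}f\|\le\sum_A\|f-Af\|$. Each $A$ is a layer of commuting moves, or an average of such layers. For numbers $\lambda_j\in[-1,1]$ one has $(1-\prod\lambda_j)^2\le2\sum(1-\lambda_j)$. Hence Eq.~(\ref{aux}) bounds $\Var f$ by a bounded multiple of
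\be
\sum_B\langle f,(1-K_B)f\rangle+\sum_B\|f-\Pi_Bf\|^2 ,
\ee
where the second sum runs over the boxes with sides between $n$ and $2n$. A reversible move that changes only $B$ leaves $P_Bf$ invariant. So each term is at most $2\|f-P_Bf\|^2$.

The boxes of side $n$ are too large for Eq.~(\ref{paths}) to be useful, and we first reduce them by a two-block argument \cite{Martinelli}. Suppose that a thick box $B$ has a side longer than $\ell+1$. Remove its first or its last slice in that direction, to get $B'$ or $B''$. Condition on the exterior of $B$ and on $B$ being clean. The set $B'\cap B''$ is thick, so by Eq.~(\ref{clean}) the joint law of the two slices is a product law up to a factor $1+o(1)$.

Now $f'=\Pi_{B'}f$ depends only on one slice, and $f''=\Pi_{B''}f$ only on the other. Under the conditional law, therefore, $\Var f'\le2\|f'-f''\|^2$, while $\Var f=\|f-f'\|^2+\Var f'$. Averaging over the exterior gives
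\be
\|f-\Pi_Bf\|^2\le5\big(\|f-\Pi_{B'}f\|^2+\|f-\Pi_{B''}f\|^2\big).
\ee
A bounded number of iterations brings all sides down to $\ell+1$.

We conclude that $\Var f$ is at most a bounded multiple of $\sum_B\|f-P_Bf\|^2$, summed over the boxes with sides at most $4R+1$. Each site lies in a bounded number of these boxes. For large $q$, Eq.~(\ref{paths}) now gives $\Var f\le q^{Cs^{-2(d-1)}}{\cal E}(f)$, with $C$ depending only on $d$. This is the upper bound in Eq.~(\ref{main}), and the Theorem is proved.

\section{Remarks on the length $\xi_{\max}$ and on the scope of the result}

The length $s^{-2}\sim\xi^{*2}$ appears in both halves of the proof. It is the size of the clusters that give the lower bound, and the size of the cavities that suffice to melt every anomaly. It is the length $\xi_{\max}$ anticipated in Ref.~\cite{BB}, and found statically for $d=1$ in Ref.~\cite{FPR}. What we add is that it controls the viscosity of the unconstrained liquid. The deep regions are frequent enough to dominate, and their neighbors do not cut off their lifetime. Parts (b) and (c) together give $\langle\tau\rangle/\tau_\alpha\ge q^{cs^{-2(d-1)}/2}$ for small $s$, which proves in this model the decoupling proposed in Ref.~\cite{BB}.

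The tail in part (d) has the form known from the Griffiths phase of disordered magnets \cite{RSP,CMM}, where it comes from the same competition between a volume cost and a surface barrier. There the rare regions are quenched. Here they are equilibrium fluctuations of a translation invariant system.

The result also shows that the inequality of Ref.~\cite{MS} cannot be extended to the mean time. The length used there involves all functions of a spin, not only the overlap, but it is also $O(1/s)$. To see this, take the cube $B$ of side $2\ell+1$ centered at $v$. It is clean with probability $1-o(1)$. Since $B\setminus\{v\}$ is thick, Eq.~(\ref{clean}) shows that $x_v$ is then asymptotically uniform whatever the exterior. The constant in the exponent of Ref.~\cite{MS} is $O(M)$, so their bound reads $\log_q\tau=O(s^{-d})$. Our lower bound on $\log_q\langle\tau\rangle$ is of larger order as soon as $d\ge3$. In three dimensions it scales as $\xi^{*4}$.

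The limits of the Theorem should be stated as well. The system size is unrestricted, and one table serves for any finite list of temperatures, but $q$ must be large depending on $s$. We do not prove that a fixed Hamiltonian has a divergence at $T_K$. For $\tau_\alpha$ we have only an upper bound, and facilitation may well make it shorter. Part (d) is only a lower bound, and the constants $c$ and $C$ are far from optimal.

\section{Discussion and conclusion}

In the model studied here the cavity argument gives the correct mosaic length, and a valid bound on the typical time. It does not give the viscosity. The relation between viscosity and configurational entropy is
\be
\frac{\ln\langle\tau\rangle}{M}\asymp\Big(\frac{M}{s_c}\Big)^{2(d-1)},
\ee
up to constants that depend only on the dimension. The doubling has a thermodynamic origin. A typical state lies above the liquid by a free energy density of order $T-T_K$, whereas the ideal glass lies above it only by $(T-T_K)^2$. Montanari and Semerjian pointed out that the spectral gap can be set by metastable states that the equilibrium dynamics does not see \cite{MS}. Here such states are seen by the viscosity, which has the same exponent as the inverse gap.

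The balance between a cost $s_c^2r^d$ and a barrier $r^\psi$ suggests $\gamma=2\psi/(d-\psi)$ for the viscosity in other mosaic models, provided that their deep clusters resist erosion. This is a conjecture. Whether real liquids reach such a regime is also unclear, since their mosaic length is only a few molecular sizes. A numerical test would be to compare the integral of the overlap correlation with its half-decay time on cooling. The picture found here predicts that the ratio of their logarithms grows, and that the excess comes from rare compact regions of unusually low energy.

\end{document}
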